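\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ffo}{\mathcal F_{\mathrm{fo}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[The first-order free group factor trichotomy]{An elementary proof of the first-order free group factor trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the trichotomy of Goldbring and Pi for the first-order fundamental group of the interpolated free group factors. One polynomial substitution turns statements about an amplification of a II$_1$ factor into statements about the factor itself, and the trichotomy is read off from the result. The proof uses no ultraproducts, and it needs nothing from model theory beyond the definition of a formula.
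\end{abstract}

\maketitle

\section{Introduction}

The left translations of a countable group $\Gamma$ on $\ell^2(\Gamma)$ generate its \textbf{group von Neumann algebra} $L(\Gamma)$. The nonabelian free groups give rise in this way to the \textbf{free group factors} $L(\F_n)$. Dykema \cite{Dyk} and R\u adulescu \cite{Rad} placed these in a family $L(\F_r)$ indexed by the reals $r>1$, and showed that its members are either all isomorphic or pairwise nonisomorphic.

Goldbring and Pi asked what becomes of this alternative when isomorphism is weakened to elementary equivalence. Their main result \cite[Theorem 3.2]{GP} is the following, where $\Ffo$ denotes the first-order fundamental group.

\begin{main}\label{main}
The interpolated free group factors satisfy precisely one of three conditions:
\begin{enumerate}
\item The factors $L(\F_r)$, $r\in(1,\infty)$, are all elementarily equivalent, and $\Ffo(L(\F_r))=\bR_+$ for every $r\in(1,\infty]$.
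\item No two of the factors $L(\F_r)$, $r\in(1,\infty)$, are elementarily equivalent, and $\Ffo(L(\F_r))=\{1\}$ for every $r\in(1,\infty)$.
\item For some $\alpha>1$, we have $\Ffo(L(\F_r))=\alpha^{\bZ}$ for every $r\in(1,\infty)$.
\end{enumerate}
\end{main}

The theorem comes down to two facts about II$_1$ factors: amplification preserves elementary equivalence, and $\Ffo$ is closed. The latter is due to Goldbring and Hart \cite[Proposition 4.14]{GH}. The two are proved separately in \cite{GP}. The first uses the Keisler--Shelah theorem for metric structures and the commutation of amplifications with ultrapowers. (Ehrenfeucht--Fra\"iss\'e games are mentioned there as another route, without details.) The second uses \L o\'s's theorem and a computation of ultraproducts of varying amplifications.

It is now known that the first case is the one that occurs: OpenAI \cite{OAI} has shown that the free group factors are isomorphic, and Shlyakhtenko \cite{Shl} has extended the argument to semicircular C*-algebras. This gives another proof of Theorem \ref{main}, but a much deeper one, and we make no use of it.

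In this note, we obtain both facts from one explicit sentence. Given a sentence $\sigma$ and $t\in[\frac12,2]$, we write down a sentence $\sigma_t$ which vanishes in $\cM$ exactly when $\sigma$ vanishes in the amplification $\cM_t$. The existence of $\sigma_t$ gives the first fact, and its visible continuity in $t$ gives the second. The obstacle to writing such a sentence is that one must quantify over the unit ball of a corner of $M_2(\cM)$, while the language has no symbol for the operator norm. We remove the obstacle by observing that the cubic
\[
c(x):=\tfrac12(3x-xx^*x)
\]
parametrizes this ball exactly by quadruples of contractions from $\cM$. The Keisler--Shelah theorem, \L o\'s's theorem and both ultraproduct computations then become unnecessary, and no games or definability theory take their place.

Section 2 fixes the definitions, Section 3 contains the whole proof, and Section 4 makes two remarks on the scope of the method.

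\subsection{Acknowledgements}

The last step of the proof, which passes from closed subgroups of $\bR_+$ to the three cases, is that of \cite{GP}. Translating formulae along an interpretation and imposing a relation by a penalty term are standard devices. The closest instances of such direct arguments known to us are the treatment of existential theories of amplifications by Farah, Jekel and Pi \cite{FJP}, and the definability of matrix norms over a C*-algebra in \cite[Appendix C]{GS}. The cubic $c$ is the Newton--Schulz polynomial from numerical analysis \cite[Chapter 8]{Hig}. We use it much as $2x(1+x^2)^{-1}$ is used in the usual proof of the Kaplansky density theorem.

\section{Preliminaries}

\subsection{Formulae and elementary equivalence}

The \textbf{atomic formulae} in the language of tracial von Neumann algebras are the expressions $\re\tau(w(\vec x))$, where $w$ is a complex $*$-polynomial, possibly with a constant term. General \textbf{formulae} are built from these by applying continuous functions $\bR^n\to\bR$ and the quantifiers $\sup_x$ and $\inf_x$, which range over the operator norm unit ball. This has the same expressive power as the language of \cite{FHS}, since $\operatorname{Im}\tau$ and $\|\cdot\|_2$ can be written in terms of $\re\tau$, and larger balls are reached by rescaling variables.

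In a given algebra, every formula is bounded and uniformly $\|\cdot\|_2$-continuous on tuples of contractions. Indeed, this is true of atomic formulae and is preserved by continuous functions, suprema and infima.

\begin{defn}
A \textbf{sentence} is a formula with no free variables. We call $\cM$ and $\cN$ \textbf{elementarily equivalent}, and write $\cM\equiv\cN$, when each sentence $\sigma$ takes the same value $\sigma^{\cM}=\sigma^{\cN}$ in both.
\end{defn}

Since we may subtract constants from sentences, $\cM\equiv\cN$ holds as soon as every sentence vanishing in $\cM$ also vanishes in $\cN$.

\subsection{Amplifications}

Let $\cM$ be a II$_1$ factor. We equip $M_n(\cM)$ with the unnormalized trace $\Tr(X):=\sum_i\tau(X_{ii})$, and put $\|X\|_2^2:=\Tr(X^*X)=\sum_{i,j}\|X_{ij}\|_2^2$. For $t\in\bR_+:=(0,\infty)$, the \textbf{amplification} $\cM_t$ is the II$_1$ factor $pM_n(\cM)p$, where $n\geq t$ and $p$ is a projection with $\Tr(p)=t$. Its unit is $p$ and its tracial state is $t^{-1}\Tr$. Up to isomorphism it does not depend on $n$ or $p$, and $(\cM_s)_t\cong\cM_{st}$.

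\begin{defn}[\cite{GH}]
The \textbf{first-order fundamental group} of $\cM$ is the set $\Ffo(\cM):=\{t\in\bR_+ : \cM_t\equiv\cM\}$.
\end{defn}

That this set is a group will be proved below.

\subsection{Interpolated free group factors}

We need only two classical formulae from free probability.

\begin{fact}\label{fgf}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Dyk}, \cite{Rad})} $L(\F_r)\cong L(\F_2)_{1/\sqrt{r-1}}$ for every $r\in(1,\infty)$.
\item \textup{(\cite{Voi})} $L(\F_\infty)_t\cong L(\F_\infty)$ for every rational $t>0$.
\end{enumerate}
\end{fact}

\section{Proof of the trichotomy}

\subsection{Translating sentences}

Let $D(\cM)$ be the set of $2\times2$ matrices whose entries are contractions in $\cM$. It contains the unit ball of $M_2(\cM)$. Each of its elements has norm at most $2$, being the sum of a diagonal and an antidiagonal contraction.

\begin{lem}\label{cubic}
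For any projection $p\in M_2(\cM)$, the map $X\mapsto c(pXp)$ takes $D(\cM)$ onto the unit ball of $pM_2(\cM)p$.
\end{lem}

\begin{proof}
The function $f(\lambda):=\frac12(3\lambda-\lambda^3)$ increases from $0$ to $1$ on $[0,1]$ and then decreases to $-1$ on $[1,2]$. If $x=v|x|$ is a polar decomposition, then $c(x)=vf(|x|)$. Hence $c(pXp)$ is a contraction in the corner whenever $X\in D(\cM)$.

Conversely, let $y=v|y|$ be a contraction in the corner and let $g$ be the inverse of $f|_{[0,1]}$. Then $X:=vg(|y|)$ is a contraction in the corner, so $X=pXp\in D(\cM)$. As $g(0)=0$, we have $|X|=g(|y|)$, and so $c(X)=vf(g(|y|))=y$.
\end{proof}

From now on, we set $I:=[\frac12,2]$.

\begin{prop}\label{translate}
For every sentence $\sigma$, there are sentences $\sigma_t$, $t\in I$, such that, for all II$_1$ factors $\cM$ and all $s,t\in I$:
\begin{enumerate}
\item $\sigma^{\cM_t}=0$ if and only if $\sigma_t^{\cM}=0$;
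\item $|\sigma_s^{\cM}-\sigma_t^{\cM}|\leq|s-t|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P,Y,X_1,X_2,\ldots$ be $2\times2$ matrices of distinct variables. The real part of the trace of a $*$-polynomial in these matrices is an atomic formula in their entries, and a quantifier over $D(\cM)$ is just four ordinary quantifiers. Given a formula $\varphi(\vec x)$, form $\tilde\varphi(P,\vec X)$ by replacing each quantifier over $x_i$ with the same quantifier over $X_i$, and each atomic formula $\re\tau(w(x_1,\ldots,x_n))$ with
\[
\frac{\re\Tr\big(P\,w(c(PX_1P),\ldots,c(PX_nP))\big)}{\max(\frac12,\re\Tr P)}.
\]
For every projection $p\in M_2(\cM)$ with $\Tr(p)\in I$ and all $A_i\in D(\cM)$, we have
\begin{equation}\label{subst}
\tilde\varphi(p,A_1,\ldots,A_n)^{\cM}=\varphi\big(c(pA_1p),\ldots,c(pA_np)\big)^{pM_2(\cM)p}.
\end{equation}
Indeed, this holds for atomic formulae by construction, it is preserved by continuous functions, and it is preserved by quantifiers by Lemma \ref{cubic}. In particular, $\tilde\sigma(p)^{\cM}=\sigma^{\cM_t}$ for every projection $p$ of trace $t\in I$.

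Now write $H:=\frac12(Y+Y^*)$ and define
\[
\sigma_t:=\inf_Y\Big(\|H^2-H\|_2+|\Tr(H)-t|+|\tilde\sigma(H)|\Big).
\]
Item (2) is the triangle inequality. If $\sigma^{\cM_t}=0$, then taking for $Y$ any projection of trace $t$ shows that $\sigma_t^{\cM}=0$.

Suppose conversely that $\sigma_t^{\cM}=0$, and choose self-adjoint $H_k\in D(\cM)$ along which all three summands tend to $0$. Set $q_k:=1_{[1/2,\infty)}(H_k)$. Since $|\lambda-1_{[1/2,\infty)}(\lambda)|\leq2|\lambda^2-\lambda|$ for all real $\lambda$, we have $\|H_k-q_k\|_2\to0$, and thus $\Tr(q_k)\to t$. Shrink or enlarge $q_k$ to a projection $p_k$ of trace exactly $t$. Then $\|p_k-q_k\|_2^2=|\Tr(q_k)-t|\to0$, so $\|H_k-p_k\|_2\to0$. By uniform continuity of $\tilde\sigma$,
\[
\sigma^{\cM_t}=\lim_k\tilde\sigma(p_k)^{\cM}=\lim_k\tilde\sigma(H_k)^{\cM}=0.\qedhere
\]
\end{proof}

\subsection{The three cases}

\begin{thm}\label{general}
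Let $\cM$ be any II$_1$ factor and set $G:=\Ffo(\cM)$. Then:
\begin{enumerate}
\item $\cM_s\equiv\cM_t$ if and only if $s/t\in G$. In particular, $\Ffo(\cM_t)=G$ for all $t\in\bR_+$.
\item $G$ is $\bR_+$, $\{1\}$, or $\alpha^{\bZ}$ for some $\alpha>1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{translate}(1), amplification by any $t\in I$ preserves elementary equivalence of II$_1$ factors. Every positive real is a product of elements of $I$, so the same is true for all $t\in\bR_+$. Amplifying by $1/t$ and by $t$ shows that $\cM_s\equiv\cM_t$ if and only if $\cM_{s/t}\equiv\cM$. This proves (1), and taking $s,t\in G$ shows that $G$ is a subgroup of $\bR_+$.

A subgroup of $\bR_+\cong(\bR,+)$ is trivial, infinite cyclic, or dense. By Proposition \ref{translate}, the set
\[
G\cap I=\bigcap_{\sigma\,:\,\sigma^{\cM}=0}\{t\in I : \sigma_t^{\cM}=0\}
\]
is closed. Thus if $G$ is dense, then it contains $I$ and so equals $\bR_+$.
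\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $G:=\Ffo(L(\F_2))$. By Fact \ref{fgf}(1) and Theorem \ref{general}(1), for all $r,s\in(1,\infty)$ we have $\Ffo(L(\F_r))=G$ and
\[
L(\F_r)\equiv L(\F_s)\iff\sqrt{\frac{s-1}{r-1}}\in G.
\]
Moreover, $\Ffo(L(\F_\infty))$ contains the positive rationals by Fact \ref{fgf}(2), so it equals $\bR_+$ by Theorem \ref{general}(2). The three conditions of Theorem \ref{main} are therefore equivalent, in order, to $G=\bR_+$, to $G=\{1\}$, and to $G=\alpha^{\bZ}$ for some $\alpha>1$. These exclude one another, and one of them holds by Theorem \ref{general}(2).
\end{proof}

\section{Further observations}

\begin{remark}
The same substitution recovers the facts that elementary embeddings and existential embeddings of II$_1$ factors are stable under amplification \cite[Lemmas 2.6 and 4.6]{GP}. Let $\cM\subseteq\cN$ be II$_1$ factors and let $p\in M_2(\cM)$ be a projection with $\Tr(p)\in I$. By Lemma \ref{cubic}, any tuple $\vec a$ of contractions in $pM_2(\cM)p$ has the form $(c(pA_ip))_i$ with $A_i\in D(\cM)$. By \eqref{subst}, the values of $\varphi(\vec a)$ in $pM_2(\cM)p$ and $pM_2(\cN)p$ are the values of $\tilde\varphi(p,\vec A)$ in $\cM$ and $\cN$. Note also that $\tilde\varphi$ is existential whenever $\varphi$ is. So if $\cM\subseteq\cN$ is elementary or existential, then the inclusion of corners has the same property. Other amplifications follow by iteration.
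\end{remark}

\begin{remark}
No argument that applies to all II$_1$ factors, as that of Theorem \ref{general} does, can single out the first case. Indeed, Ando and Goldbring \cite{AG} have shown that matrix ultraproducts have trivial first-order fundamental group; see also the independent work of Alekseev and Thom \cite{AT}. Deciding among the three cases thus requires information particular to the free group factors, such as that supplied by \cite{OAI}.
\end{remark}

\end{document}
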